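\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Unexpected curves of arbitrary degree and multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cook, Harbourne, Migliore and Nagel determined when a general point of multiplicity $d-1$ fails to impose the expected number of conditions on the plane curves of degree $d$ through a finite set $Z$. We extend their criterion, in characteristic zero, to every multiplicity $m$. For fixed $d-m$, the multiplicities of the unexpected curves form an interval $[a,u]$. We show that $u\le 2a-3$ and that every such interval occurs. It follows that an unexpected curve requires at least $(d-m+2)(d+2)/2$ points. We also extend the geometric form of the criterion, and we show that the range in which we do so is sharp. Finally, we give a criterion for arbitrary finite schemes and any number of general fat points. The main tool is a maximal growth theorem for the tangent cones of a linear system at a general point.
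\end{abstract}

\maketitle

\section{Introduction}

Counting constants predicts the dimension of a linear system, and much of interpolation theory concerns the systems for which the prediction is wrong. A single fat point never produces such a system when it is imposed on all plane curves of a given degree. Starting from an example in \cite{DIV}, Cook, Harbourne, Migliore and Nagel \cite{CHMN} asked what happens when the curves must first pass through a fixed finite set $Z\subset\PP^2$. Let $P$ be a general point and let $d\ge m\ge1$. One says that $Z$ \emph{admits an unexpected curve of type $(d,m)$} if
\[
\dim [I_{Z+mP}]_d>\max\left\{0,\ \dim[I_Z]_d-\binom{m+1}{2}\right\}.
\]
We write $k=d-m$. We denote by $h_Z$ the Hilbert function of $Z$ and put $\Delta h_Z(t)=h_Z(t)-h_Z(t-1)$. The ground field $K$ is algebraically closed, and it has characteristic zero unless we say otherwise.

The main theorem of \cite{CHMN} settles the case $k=1$, in any characteristic. It builds on \cite{FV} and uses the splitting type $(a_Z,b_Z)$ of the line arrangement dual to $Z$. Let $t_Z$ be the least $m$ for which a curve of type $(m+1,m)$ is expected. Then unexpected curves with $k=1$ exist exactly when $a_Z<t_Z$, and their multiplicities are the $m$ with $a_Z\le m\le b_Z-2$. Over $\mathbb C$, Dimca \cite{Di} and Trok \cite{Tr} restated this in terms of Jacobian syzygies. Trok also proved that an unexpected curve of type $(d,d-1)$ forces $|Z|\le 3d-3$ and $\Delta h_Z(d)=0$.

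Less is known for $k\ge2$. The types that occur for some $Z$ are those with $d>m>2$ \cite{HMNT}. Malara and Tutaj-Gasi\'nska \cite{MT} attached to $Z$ a \emph{$k$-th splitting type} $a_0\le\dots\le a_k$ (see Lemma \ref{lem:split}) and derived from it a sufficient condition for unexpectedness. Malara \cite{Ma} extended the construction to fat points. He expressed the difference between the actual and virtual dimensions through the whole splitting type and $h^1(\mathcal I_Z(d))$. Favacchio, Guardo, Harbourne and Migliore \cite{FGHM} showed that for fixed $k$ these differences form an $O$-sequence.

We prove that this sequence decreases \emph{strictly} to zero as soon as the linear system is non-empty. This gives our first main result (see Theorem \ref{thm:sets} and Example \ref{ex:fermat}).

\begin{theorem}\label{main1}
Let $Z\subset\PP^2$ be a finite set with $k$-th splitting type $(a_0,\dots,a_k)$. For $m\ge1$ put $\eta=\Delta h_Z(m+k+1)$. Then $Z$ admits an unexpected curve of type $(m+k,m)$ if and only if
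\[
\eta\le k\qquad\text{and}\qquad a_0\le m\le a_{k-\eta}-2 .
\]
The integers $m$ for which this happens, if there are any, form an interval $[a_0,u]$, and
\[
u\le 2a_0-3 .
\]
For each $k\ge1$, every interval $[a,u]$ with $a\le u\le 2a-3$ arises from some $Z$.
\end{theorem}

For $k=1$ this contains the characteristic zero case of \cite[Theorem 1.1]{CHMN}, together with Trok's bound (see Remark \ref{rem:k1}). One might hope instead to keep the inequality $a_Z<t_Z$ as the criterion for all $k$. Example \ref{ex:naive} shows that this is impossible for every $k\ge2$.

The geometric form of the criterion, \cite[Theorem 1.2]{CHMN}, is stated in terms of collinear subsets of $Z$. To extend it, call $Q\in Z$ \emph{dependent} for $(d,m)$ if every curve of degree $d$ through $Z-Q$ with multiplicity at least $m$ at $P$ also contains $Q$.

\begin{theorem}\label{main2}
Let $Z\subset\PP^2$ be a finite set, in any characteristic. Let $k\ge1$, $m\ge\binom{k+1}{2}$ and $d=m+k$.
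\begin{itemize}
\item[(a)] $Z$ admits an unexpected curve of type $(d,m)$ if and only if $m\ge a_0$ and no curve of degree $k+1$ contains all the dependent points.
\item[(b)] Suppose that each curve of degree $r\le k+1$ contains fewer than $r(d+3-r)$ points of $Z$. Then $Z$ admits an unexpected curve of type $(d,m)$ if and only if $a_0\le m\le a_k-2$.
\end{itemize}
\end{theorem}

In characteristic zero unexpected curves have $m\ge3$, so the assumption on $m$ costs nothing for $k\le2$. For each $k\ge3$, part (a) is false when $m=\binom{k+1}{2}-1$ (see Example \ref{ex:ci}).

We also obtain conditions that involve neither the general point nor the splitting type.

\begin{theorem}\label{main3}
If a finite set $Z\subset\PP^2$ admits an unexpected curve of type $(d,m)$, then
\[
\Delta h_Z(d)<d-m\qquad\text{and}\qquad |Z|\ \ge\ h_Z(d)\ \ge\ \frac{(d-m+2)(d+2)}{2}.
\]
\end{theorem}

For instance, eight points admit no unexpected curve of any type, and thirteen points admit none with $k\ge2$. The bound on $|Z|$ is sharp for $k=1$ and all $d\ge4$. For each odd $m\ge3$ and all large $d$, it is attained up to the additive constant $(m^2-1)/8$ (see Examples \ref{ex:fermat} and \ref{ex:star}). We do not know the exact minimum in general.

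The work in \cite{CHMN} is framed by a larger question, \cite[Problem 1.4]{CHMN}, in which $Z$ may be non-reduced and there may be several general fat points. The criterion \cite[Theorem 1.5]{CHMN} treats a reduced $Z$ and one fat point with $k=1$. The next result removes all three restrictions.

\begin{theorem}\label{main4}
Let $Z\subset\PP^2$ be any finite subscheme, and let $X=mP+X'$ be a union of fat points with general support, where $m\ge1$. Let $d=m+k$ with $k\ge0$, let $(a_0,\dots,a_k)$ be the $k$-th splitting type of $Z+X'$, and put $\eta=\Delta h_Z(d+1)$. Then $X$ fails to impose the expected number of conditions on $[I_Z]_d$ if and only if $m\ge a_0$ and at least one of the following holds:
\begin{itemize}
\item[(i)] $\eta\le k$ and $m\le a_{k-\eta}-2$;
\item[(ii)] a line through $P$ is a fixed component of $[I_{Z+X}]_{d+1}$.
\end{itemize}
\end{theorem}

Like the results of \cite{CHMN}, this reduces the question to a splitting type and does not compute that type. In particular, it does not settle the SHGH Conjecture, which concerns the case $Z=\varnothing$.

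Section \ref{sec:split} introduces splitting types and spaces of tangent cones. In Section \ref{sec:crit} we state the maximal growth theorem and deduce the numerical criteria from it. Its proof occupies Section \ref{sec:proof}. Theorem \ref{main2} is proved in Section \ref{sec:geom}. The examples in Section \ref{sec:ex} test the bounds and the hypotheses, and Section \ref{sec:slp} gives an application to Lefschetz properties.

\section{Splitting types and tangent cones}\label{sec:split}

In this section the characteristic is arbitrary, and $Z$ is a finite subscheme, possibly empty or non-reduced. Choose coordinates so that $R=K[\PP^2]=K[y_0,y_1,y_2]$ and the general point is $P=[1:0:0]$. Put $S=K[y_1,y_2]$ and $I_{Z+mP}=I_Z\cap I_P^m$, where $I_P^m=R$ for $m\le0$. For $m,k\ge0$ we have
\begin{equation}\label{eq:count}
\dim[I_P^m]_{m+k}=\binom{m+k+2}{2}-\binom{m+1}{2}=(k+1)(m+1)+\binom{k+1}{2}.
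\end{equation}

For sets and for fat points the next lemma is in \cite{CHMN,MT,Ma}. We include a short proof that covers all $Z$.

\begin{lemma}\label{lem:split}
For each $k\ge0$ there are unique integers $a_0\le\dots\le a_k$ such that
\[
\dim[I_{Z+mP}]_{m+k}=\sum_{i=0}^k\max\{0,\,m-a_i+1\}\qquad\text{for all }m\in\mathbb Z .
\]
If $Z$ is reduced, then $\sum a_i=|Z|-\binom{k+1}{2}$.
\end{lemma}

\begin{proof}
A form of degree $m+k$ lies in $I_P^m$ exactly when its degree in $y_0$ is at most $k$. Hence $M=\bigoplus_m[I_{Z+mP}]_{m+k}$ is the kernel of $\bigoplus_{i=0}^kSy_0^i\to R/I_Z$. Since $P\notin Z$, the image is a torsion $S$-module on which a general linear form of $S$ is a non-zerodivisor. So the image has projective dimension at most one, and $M$ is free of rank $k+1$. Take the $a_i+k$ to be the degrees of a homogeneous basis.

If $Z$ is reduced and $m\gg0$, unions of lines through $P$ show that $Z$ imposes independent conditions on $[I_P^m]_{m+k}$. Now \eqref{eq:count} gives the sum.
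\end{proof}

We call $(a_0,\dots,a_k)$ the \emph{$k$-th splitting type} of $Z$. For $k=1$ and $Z$ reduced it is $(a_Z,b_Z)$, by \cite[Lemma 3.3]{CHMN}.

Setting $y_0=1$ identifies $[I_Z]_d$ with a subspace $V_d\subset S$. For $F\in S$ let $F_j\in S_j$ denote its homogeneous part of degree $j$. Then $[I_{Z+jP}]_d$ becomes
\[
V_d^j=\{F\in V_d : F_i=0\text{ for all }i<j\}.
\]

\begin{definition}
The \emph{space of tangent cones} of order $j$ is $T_d^j=\{F_j: F\in V_d^j\}\subset S_j$. Its codimension is $\eps(d,j)=j+1-\dim T_d^j$. The \emph{defect} is
\[
e_Z(d,m)=\dim[I_{Z+mP}]_d-\dim[I_Z]_d+\binom{m+1}{2}=\sum_{j=0}^{m-1}\eps(d,j).
\]
\end{definition}

The two expressions for the defect agree because $T_d^j\cong V_d^j/V_d^{j+1}$. The $T_d^j$ are the graded pieces of Green's partial elimination ideals \cite{Gr}, and the defects with $d-m$ fixed form the $AV$-sequence of \cite{FGHM}. Since $I_Z$ is an ideal,
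\begin{equation}\label{eq:ideal}
V_{d-1}^j\subset V_d^j,\qquad S_1V_{d-1}^{j-1}\subset V_d^j,\qquad S_1T_{d-1}^{j-1}\subset T_d^j .
\end{equation}
Let $U_k(Z)$ be the set of $m\ge1$ such that $Z$ admits an unexpected curve of type $(m+k,m)$. Thus $m\in U_k(Z)$ if and only if $m\ge a_0$ and $e_Z(m+k,m)>0$.

\begin{lemma}\label{lem:defect}
Let $m\ge1$ and $d=m+k$.
\begin{itemize}
\item[(a)] $e_Z(d,m)-e_Z(d+1,m+1)=\#\{i: a_i\ge m+2\}-\Delta h_Z(d+1)$.
\item[(b)] If $e_Z(d,m)=0$, then $e_Z(d+1,m+1)=0$. If $[I_Z]_{k+1}\ne0$, then $e_Z(d,m)=0$.
\item[(c)] If $U_k(Z)$ is not empty, then it is an interval with least element $a_0$, and $a_0\ge2$.
\end{itemize}
\end{lemma}

\begin{proof}
In passing from $(d,m)$ to $(d+1,m+1)$, the three terms defining the defect change by $\#\{i:a_i\le m+1\}$, by $\Delta h_Z(d+1)-(d+2)$, and by $m+1$. This gives (a).

Part (b), which is also a consequence of \cite{FGHM}, follows from \eqref{eq:ideal}. For its second statement, note that $[I_Z]_{k+1}\neq0$ gives $e_Z(k+1,1)=0$. Part (c) follows from (b), since $a_0\le1$ implies $[I_Z]_{k+1}\ne0$.
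\end{proof}

We will also use a standard fact about binary forms.

\begin{lemma}\label{lem:binary}
If $0\ne T\subset S_j$ is a subspace, then $\dim S_1T\ge\dim T+1$. If equality holds, then $T=gS_{j-\deg g}$ for some form $g$.
\end{lemma}

\begin{proof}
Let $g$ be the greatest common divisor of $T$. The kernel of the surjection $T\otimes\mathcal O_{\PP^1}\to\mathcal O_{\PP^1}(j-\deg g)$ is a sum of $\dim T-1$ line bundles $\mathcal O(-c_i)$, where $c_i\ge1$ and $\sum c_i=j-\deg g$. Thus $\dim S_1T=2\dim T-\#\{i:c_i=1\}\ge\dim T+1$. Equality forces all $c_i=1$, and so $\dim T=j-\deg g+1$.
\end{proof}

\section{A criterion for unexpected curves}\label{sec:crit}

We return to characteristic zero in order to differentiate with respect to $P$. This device is classical. It underlies the theory of fundamental forms \cite{GH} and Xu's estimates for singular curves through general points \cite{Xu}.

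The conditions on $P$ that we consider are constructible, so they can be checked at the geometric generic point. Take affine coordinates $x_1,x_2$ over $K$, extend scalars to an algebraic closure $E$ of $K(u_1,u_2)$, and let $P=(u_1,u_2)$. Then $y_i=x_i-u_i$ and $S=E[y_1,y_2]$.

Let $\partial_i=\partial/\partial y_i$. Let $\delta_i$ be the extension of $\partial/\partial u_i$ to $E$, acting on $S$ through the coefficients of the monomials in $y_1,y_2$. Put
\[
\nabla_i=\delta_i-\partial_i,\qquad D=y_1\delta_1+y_2\delta_2 .
\]
The derivation $\nabla_i$ kills $K[x_1,x_2]$, which contains a basis of $V_d$. Hence $\nabla_iV_d^j\subset V_d^{j-1}$. For $F\in S$ we have
\begin{equation}\label{eq:nabla}
(\nabla_iF)_j=\delta_iF_j-\partial_iF_{j+1},\qquad (y_1\nabla_1F+y_2\nabla_2F)_j=DF_{j-1}-jF_j .
\end{equation}

\begin{lemma}\label{lem:diff}
\begin{itemize}
\item[(a)] We have $\partial_iT_d^j\subset T_d^{j-1}$. Consequently $V_d^j\ne0$ implies $T_d^j\ne0$, and $e_Z(d,m)>0$ if and only if $\eps(d,m-1)>0$.
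\item[(b)] If a nonzero $\ell\in S_1$ divides every element of $V_d^j$, then $\ell^2$ divides every element of $V_d^{j+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $F\in V_d^j$ we have $(\nabla_iF)_{j-1}=-\partial_iF_j$. This gives the inclusion in (a), and the consequences follow by repeated differentiation.

For (b), let $\ell G\in V_d^{j+1}$. Then $\ell$ divides $\nabla_i(\ell G)$, and so it divides $G\,\nabla_i\ell$. For some $i$ the constant term $-\partial_i\ell$ of $\nabla_i\ell$ is nonzero. Hence $\ell$ divides $G$.
\end{proof}

The following maximal growth theorem is the main step. It is an analogue, for tangent cones at a general point, of Davis's theorem on Hilbert functions (Theorem \ref{thm:davis}). We prove it in Section \ref{sec:proof}.

\begin{theorem}\label{thm:key}
Let $Z\subset\PP^2$ be a finite subscheme. Let $s\ge1$, and assume $[I_{Z+(s+1)P}]_d\ne0$. Then
\[
\eps(d,s)\le\eps(d-1,s-1).
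\]
If the two sides are equal and positive, then:
\begin{itemize}
\item[(a)] the base locus of $[I_{Z+(s+1)P}]_d$ contains a non-reduced curve;
\item[(b)] if $[I_{Z+(s-1)P}]_{d-1}\ne0$, a line through $P$ is a fixed component of $[I_{Z+sP}]_d$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:mono}
Let $m\ge2$ and $[I_{Z+mP}]_d\ne0$. Then $e_Z(d,m)\le e_Z(d-1,m-1)$. If the two sides are equal and positive, then $\eps(d,m-1)=\eps(d-1,m-2)>0$.
\end{corollary}

\begin{proof}
We have $\eps(d,0)=0$. Add the inequalities of Theorem \ref{thm:key} for $1\le s\le m-1$, and use Lemma \ref{lem:diff}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Put $Z'=Z+X'$. If $m<a_0$, then $[I_{Z+X}]_d=0$ and there is no failure. So assume $m\ge a_0$.

Work in an affine chart containing $X'$. Let $W_t$ be the image of $[I_Z]_t$ in the coordinate ring of $X'$. Its codimension is $\sigma(t)=\deg X'-h_{Z'}(t)+h_Z(t)$. Then
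\[
\dim[I_{Z+X}]_d-\dim[I_Z]_d+\deg X=e_{Z'}(d,m)+\sigma(d),
\]
so failure means that $e_{Z'}(d,m)+\sigma(d)>0$. By Lemma \ref{lem:defect}(a),
\begin{equation}\label{eq:two}
\#\{i:a_i\ge m+2\}-\eta=\big[e_{Z'}(d,m)-e_{Z'}(d+1,m+1)\big]+\big[\sigma(d)-\sigma(d+1)\big].
\end{equation}
Condition (i) says exactly that the left side is positive, so it implies failure. Condition (ii) implies that the space $T_{d+1}^m$ for $Z'$ is not all of $S_m$. By \eqref{eq:ideal} we then have $T_d^{m-1}\ne S_{m-1}$, so (ii) implies failure as well.

Conversely, assume failure, and assume that (ii) does not hold. Apply Corollary \ref{cor:mono} and Theorem \ref{thm:key}(b) to $Z'$ in degree $d+1$, with $s=m$. They show that the first bracket in \eqref{eq:two} is nonnegative, and that it is positive if $e_{Z'}(d,m)>0$.

The second bracket is nonnegative because $W_{d+1}\supset W_d+x_1W_d+x_2W_d$. If it vanishes, then $W_d$ is an ideal. This ideal contains a unit, since $[I_Z]_d\ne0$ and $X'$ has general support. Thus the second bracket is positive if $\sigma(d)>0$. It follows that \eqref{eq:two} is positive, which is (i).
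\end{proof}

For reduced $Z$, the exceptional case of Theorem \ref{thm:key} cannot occur.

\begin{lemma}\label{lem:reduced}
If $Z$ is reduced and $[I_{Z+mP}]_d\ne0$, then the base locus of $[I_{Z+mP}]_d$ contains no non-reduced curve.
\end{lemma}

\begin{proof}
Let $B$ be an irreducible form. Choose a nonzero $F\in[I_{Z+mP}]_d$ in which $B$ occurs to the least possible power, and suppose $B^2$ divides $F$. Let $\ell\in I_P$ be a general linear form. Then $\ell^{\deg B}F/B$ vanishes on $Z$, and its multiplicity at $P$ is at least that of $F$. This contradicts the choice of $F$.
\end{proof}

\begin{theorem}\label{thm:sets}
Let $Z$ be a finite set, $m\ge1$ and $\eta=\Delta h_Z(m+k+1)$. Then $m\in U_k(Z)$ if and only if $\eta\le k$ and $a_0\le m\le a_{k-\eta}-2$. In this case $[a_0,m]\subset U_k(Z)$ and $m\le 2a_0-3$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{main4} with $X'=\varnothing$. If $m\ge a_0$, then condition (ii) is excluded by Lemmas \ref{lem:diff}(b) and \ref{lem:reduced}. This proves the criterion.

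Now let $m\in U_k(Z)$. By Lemma \ref{lem:defect}(c), $a_0\ge2$ and $[a_0,m]\subset U_k(Z)$. Put $f(j)=\eps(j+k,j-1)$. For $a_0\le j\le m$ we have $f(j)>0$ by Lemma \ref{lem:diff}(a). Theorem \ref{thm:key}(a) and Lemma \ref{lem:reduced} then give $f(j)<f(j-1)$. Since $f(a_0-1)\le\dim S_{a_0-2}=a_0-1$, we obtain
\[
1\le f(m)\le(a_0-1)-(m-a_0+1)=2a_0-2-m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Corollary \ref{cor:mono}, Theorem \ref{thm:key}(a) and Lemma \ref{lem:reduced}, we have $e_Z(d,m)<e_Z(d-1,m-1)$. Since $a_0\le m$, Lemma \ref{lem:defect}(a) gives
\[
\Delta h_Z(d)<\#\{i:a_i\ge m+1\}\le k .
\]
By Theorem \ref{thm:sets}, $a_k\ge m+2$ and $m-a_0+1\le(m-1)/2$. So Lemma \ref{lem:split} gives $\dim[I_{Z+mP}]_d\le k(m-1)/2$. As the defect is positive,
\[
\dim[I_Z]_d\le\frac{k(m-1)}2+\binom{m+1}2-1=\frac{(m-1)(d+2)}{2}.
\]
Subtracting this from $\binom{d+2}2$ gives the bound on $h_Z(d)$.
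\end{proof}

\begin{remark}\label{rem:k1}
For $k=1$ the criterion reads $a_Z\le m\le b_Z-2$ and $h_Z(m+1)=|Z|$. So if $U_1(Z)$ is not empty, it equals $[a_Z,b_Z-2]$. The system for $m=a_Z$ then has dimension one, and its being unexpected means $a_Z<t_Z$. Conversely, $a_Z<t_Z$ gives an unexpected curve by definition. This is \cite[Theorem 1.1]{CHMN} in characteristic zero. The inequality $b_Z-2\le2a_Z-3$ is Trok's bound $|Z|\le3a_Z$.
\end{remark}

\section{The proof of Theorem \ref{thm:key}}\label{sec:proof}

We keep the notation of Section \ref{sec:crit}. By Lemma \ref{lem:diff}(a), both $T_d^{s+1}$ and $T_d^s$ are nonzero. If $T_{d-1}^{s-1}=0$, then $\eps(d,s)\le s=\eps(d-1,s-1)$. Otherwise the required inequality follows from \eqref{eq:ideal} and Lemma \ref{lem:binary}. From now on assume
\[
\eps(d,s)=\eps(d-1,s-1)=\gamma>0 .
\]

\emph{Case 1}: $T_{d-1}^{s-1}=0$. Then $V_{d-1}^{s-1}=0$, so only (a) has to be proved.

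Here $\dim T_d^s=1$. Each nonzero $A\in T_d^{s+1}$ therefore has linearly dependent partial derivatives, and so it is a power of a linear form $\ell$. Then $T_d^s=\langle\ell^s\rangle$, so up to a scalar $\ell$ does not depend on $A$. Choose $(c_1,c_2)\ne0$ with $c_1\partial_1\ell+c_2\partial_2\ell=0$. By \eqref{eq:nabla}, the derivation $\nabla=c_1\nabla_1+c_2\nabla_2$ maps $V_d^{s+1}$ into itself.

In the variables $x_1,x_2$, the map $\nabla$ applies $\delta=c_1\delta_1+c_2\delta_2$ to each coefficient. Take the reduced row echelon basis of $V_d^{s+1}$ with respect to the monomials in $x_1,x_2$. For $F$ in this basis, $\nabla F$ has coefficient zero at every pivot, so $\nabla F=0$. Thus the basis lies in $E_0[x_1,x_2]$, where $E_0\subset E$ is the field of constants of $\delta$. This field is algebraically closed, because $E$ is algebraically closed of characteristic zero.

Since $\delta u_i=c_i$, the point $P$ is not defined over $E_0$. Hence the prime ideal of $P$ in $E_0[x_1,x_2]$ is not maximal. It is nonzero, so it is generated by an irreducible polynomial $B$. As $s+1\ge2$, each basis element and its partial derivatives vanish at $P$, and so they are divisible by $B$. Therefore $B^2$ divides every element of $V_d^{s+1}$.

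\medskip

\emph{Case 2}: $T_{d-1}^{s-1}\ne0$. By Lemma \ref{lem:binary} there is a form $g$ of degree $\gamma\le s-1$ with
\begin{equation}\label{eq:g}
T_{d-1}^{s-1}=gS_{s-1-\gamma},\qquad T_d^s=gS_{s-\gamma}.
\end{equation}
Write $g=\ell_1^{n_1}\cdots\ell_\nu^{n_\nu}$ with pairwise non-proportional $\ell_i\in S_1$ and all $n_i\ge1$. Put
\[
g'=\prod\ell_i^{n_i-1},\qquad w=s-2-\deg g'=s-2-\gamma+\nu\ge0,\qquad \ell=\ell_1,\qquad n=n_1 .
\]
We will show that $\ell^n$ divides every element of $V_d^s$. This gives (b), and (a) then follows from Lemma \ref{lem:diff}(b).

\smallskip

\emph{Step 1: $g'S_w\subset T_{d-1}^{s-2}$.}
Take a nonzero $A\in T_d^{s+1}$. Both partial derivatives of $A$ are divisible by $g$, so $A$ is divisible by $\prod\ell_i^{n_i+1}$. Hence $\gamma+\nu\le s+1$, that is, $w\ge2\nu-3$.

By Lemma \ref{lem:diff}(a), $T_{d-1}^{s-2}$ contains the partial derivatives of all elements of $gS_{s-1-\gamma}$. For $h\in S_{s-2-\gamma}$ we have $\partial_1(y_1gh)+\partial_2(y_2gh)=sgh$, so it contains $gS_{s-2-\gamma}$. For $h\in S_{s-1-\gamma}$ it therefore contains $h\,\partial_ig=\partial_i(gh)-g\,\partial_ih$. Thus $T_{d-1}^{s-2}$ contains the degree $s-2$ part of the ideal $(\partial_1g,\partial_2g)$.

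This ideal is $g'\cdot(h_1,h_2)$, where $h_1,h_2$ are coprime forms of degree $\nu-1$. The ideal $(h_1,h_2)$ contains all forms of degree at least $2\nu-3$; for $\nu=1$ it is the unit ideal. In particular it contains $S_w$, which proves the claim.

\smallskip

Let $\mathcal O$ be the localization of $S$ at the prime ideal $(\ell)$. Congruences below are taken in $\mathcal O$. Fix $\lambda\in S_1$ not proportional to $\ell$.

\smallskip

\emph{Step 2: there is an element $\chi$ of the fraction field of $S$ such that}
\begin{align}
F_{s-1}&\equiv\chi F_{s-2}\pmod{\ell^n}&&\text{if $F\in V_{d-1}^{s-2}$ and $g'\mid F_{s-2}$},\label{eq:chi1}\\
F_{s}&\equiv\chi F_{s-1}\pmod{\ell^n}&&\text{if $F\in V_{d}^{s-1}$ and $g'\mid F_{s-1}$}.\label{eq:chi2}
\end{align}
For $h\in S_w$, choose $F\in V_{d-1}^{s-2}$ with $F_{s-2}=g'h$, and let $\varphi(h)$ be the class of $F_{s-1}$ in $\mathcal O/\ell^n\mathcal O$. For $h\in S_{w+1}$, choose $F\in V_d^{s-1}$ with $F_{s-1}=g'h$, and let $\varphi(h)$ be the class of $F_s$. Such $F$ exist by Step 1 and \eqref{eq:ideal}. The classes do not depend on the choices, by \eqref{eq:g}.

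So $\varphi$ is $E$-linear on $S_w$ and on $S_{w+1}$, and $\varphi(\mu h)=\mu\varphi(h)$ for $\mu\in S_1$ and $h\in S_w$. In particular,
\[
\lambda\,\varphi(\ell^{i+1}\lambda^{w-i-1})=\ell\,\varphi(\ell^i\lambda^{w-i})\qquad(0\le i<w).
\]
Since $\lambda$ is a unit of $\mathcal O$, it follows that $\varphi$ is multiplication by an element $\kappa\in\mathcal O$ representing $\lambda^{-w}\varphi(\lambda^w)$. Take $\chi=\kappa/g'$.

\smallskip

\emph{Step 3: $\ell$ divides $D\ell$.} (Geometrically, the integral curves of the direction field defined by $\ell$ are straight lines.)

Choose $F\in V_{d-1}^{s-1}$ with $F_{s-1}=g\lambda^{s-1-\gamma}$, and write $A=F_{s-1}$ and $C=F_s$. Thus $A$ is $\ell^n$ times a unit of $\mathcal O$. Apply \eqref{eq:chi2} to $F$, and apply \eqref{eq:chi1} to $\nabla_iF$, whose part of degree $s-2$ is $-\partial_iA\in g'S_w$. Using \eqref{eq:nabla} we get
\begin{equation}\label{eq:AC}
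C\equiv\chi A,\qquad \partial_iC-\delta_iA\equiv\chi\,\partial_iA\pmod{\ell^n}\qquad(i=1,2).
\end{equation}
Any derivation of $\mathcal O$ maps $\ell^n\mathcal O$ into $\ell^{n-1}\mathcal O$. So both $\delta_iA$ and $\partial_i(C-\chi A)$ lie in $\ell^{n-1}\mathcal O$. Comparing with the second congruence gives $A\,\partial_i\chi\in\ell^{n-1}\mathcal O$. Thus $\partial_1\chi$ and $\partial_2\chi$ have at most simple poles along $\ell$. If $\chi$ had a pole there, one of them would have a pole of order at least two. Hence $\chi\in\mathcal O$, and so $C\equiv0\pmod{\ell^n}$.

Now multiply the second congruence in \eqref{eq:AC} by $y_i$ and sum over $i$. The result is
\[
sC-DA\equiv(s-1)\chi A\pmod{\ell^n}.
\]
So $DA\equiv0\pmod{\ell^n}$. By the Leibniz rule $n\ell^{n-1}D\ell\equiv0\pmod{\ell^n}$, which proves the claim.

\smallskip

\emph{Step 4: for all $j\ge s$ and all $F\in V_d^s$, the form $F_j$ is divisible by $\ell^n$.}
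For $j=s$ this follows from \eqref{eq:g}. Assume it for some $j\ge s$. By Step 3, $D$ preserves the ideal $\ell^nS$. By \eqref{eq:g},
\[
V_d^s=V_d^{s+1}+S_1V_{d-1}^{s-1},
\]
so we may treat the two summands separately.

Let $G\in V_d^{s+1}$. Then $G$, $\nabla_1G$ and $\nabla_2G$ lie in $V_d^s$, and \eqref{eq:nabla} gives
\[
(j+1)G_{j+1}=DG_j-y_1(\nabla_1G)_j-y_2(\nabla_2G)_j\in\ell^nS .
\]

Let $F\in V_{d-1}^{s-1}$. Since $\lambda F\in V_d^s$, the form $F_{j-1}$ is divisible by $\ell^n$. Consider
\[
F^\sharp=(s-1)F+y_1\nabla_1F+y_2\nabla_2F\in V_d .
\]
By \eqref{eq:nabla}, $F^\sharp_i=DF_{i-1}-(i-s+1)F_i$ for all $i$. This vanishes for $i<s$, so $F^\sharp\in V_d^s$. Hence
\[
(j-s+1)F_j=DF_{j-1}-F_j^\sharp\in\ell^nS .
\]
Therefore $\ell^n$ divides $(\mu F)_{j+1}=\mu F_j$ for every $\mu\in S_1$. This completes the induction and the proof of Theorem \ref{thm:key}.\qed

\section{The geometry of the dependent points}\label{sec:geom}

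In this section the characteristic is arbitrary. We use the following theorem of Davis \cite{Da}; see also \cite{BGM}.

\begin{theorem}\label{thm:davis}
Let $Y\subset\PP^2$ be a finite set. If $\Delta h_Y(t)=\Delta h_Y(t+1)=\rho$ with $0<\rho\le t$, then the greatest common divisor of $[I_Y]_t$ has degree $\rho$.
\end{theorem}

Recall that $Y$ has the \emph{Cayley--Bacharach property} in degree $d$ if every curve of degree $d$ through all but one of its points contains $Y$. The next estimate is of a well-known kind.

\begin{lemma}\label{lem:cb}
Let $Y\ne\varnothing$ have the Cayley--Bacharach property in degree $d$, and let $\alpha$ be the least degree of a curve containing $Y$. Then
\[
|Y|>h_Y(d)\ge r(d+3-r)-1\qquad\text{for }1\le r\le\min\{\alpha,d+2\}.
\]
\end{lemma}

\begin{proof}
The hypothesis gives $h_Y(d)<|Y|$, so $\Delta h_Y(d+1)\ge1$. Recall that $\Delta h_Y(t)=t+1$ for $0\le t<\alpha$, and that $\Delta h_Y$ is non-increasing from degree $\alpha-1$ on.

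Suppose $\Delta h_Y(t)=\Delta h_Y(t+1)=\rho<\alpha$ for some $t$ with $\alpha\le t\le d$. Let $G$ be the greatest common divisor given by Theorem \ref{thm:davis}, and let $Y'$ be the set of points of $Y$ off $G$. It is not empty, as $\rho<\alpha$. For $j\le t$ we have $[I_Y]_j=G\cdot[I_{Y'}]_{j-\rho}$, which gives $\Delta h_{Y'}(t-\rho)=0$. So $Y'$ imposes independent conditions in degree $d-\rho$. Multiplying by $G$ then produces a curve of degree $d$ missing exactly one point of $Y$, a contradiction.

By descending induction on $t$, we conclude that $\Delta h_Y(t)\ge\min\{t+1,\alpha,d+2-t\}$ for $0\le t\le d+1$. This minimum is at least the number of pairs $(i,j)$ with $0\le i<r$, $0\le j<d+3-r$ and $i+j=t$. All but one of the $r(d+3-r)$ pairs satisfy $i+j\le d$. Summing over $t\le d$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We may assume $m\ge a_0$. Let $N\subset N_P$ be the spaces of linear relations among the conditions that the points of $Z$ impose on $[R]_d$ and on $[I_P^m]_d$, respectively. Then
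\[
e_Z(d,m)=\dim N_P-\dim N .
\]
The set $Y$ of dependent points is the union of the supports of the elements of $N_P$. So $Y$ has the same two spaces of relations as $Z$, and $e_Y(d,m)=e_Z(d,m)$. If this number is zero, then $N=N_P$, and $Y$ has the Cayley--Bacharach property in degree $d$.

(a) If $Y$ lies on a curve of degree $k+1$, then $e_Y(d,m)=0$ by Lemma \ref{lem:defect}(b), and there is no unexpected curve. Now suppose that $Y$ lies on no such curve and yet $e_Y(d,m)=0$. Lemma \ref{lem:cb} with $r=k+2$ gives $h_Y(d)\ge(k+2)(m+1)-1$. By \eqref{eq:count},
\[
0<\dim[I_{Y+mP}]_d=(k+1)(m+1)+\binom{k+1}2-h_Y(d)\le\binom{k+1}2-m ,
\]
contrary to the assumption on $m$.

(b) By Lemma \ref{lem:split} and \eqref{eq:count}, $\dim N_P=\sum\max\{0,a_i-m-1\}$. So $Y\ne\varnothing$ if and only if $m\le a_k-2$, and this is necessary for an unexpected curve. Suppose $Y\neq\varnothing$ but there is no unexpected curve. By (a), the least degree $r$ of a curve containing $Y$ is at most $k+1$. Then $|Y|\ge r(d+3-r)$ by Lemma \ref{lem:cb}, contrary to the hypothesis.
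\end{proof}

\section{Examples}\label{sec:ex}

We use coordinates $x,y,z$. The following observation lets us increase $k$. Let $\widetilde Z$ be obtained from $Z$ by adding $n\gg0$ points on a line $\Lambda$ disjoint from $Z$. Then
\begin{equation}\label{eq:line}
[I_{\widetilde Z+mP}]_d=\Lambda\cdot[I_{Z+mP}]_{d-1}\qquad\text{for all $m$ and all }d<n .
\end{equation}
For a finite set $Z$, the set $U_k(Z)$ is bounded and $U_{k+1}(\widetilde Z)$ is an interval. So if $U_k(Z)\neq\varnothing$, we get $U_{k+1}(\widetilde Z)=U_k(Z)$.

We first complete the proof of Theorem \ref{main1}, using configurations of Fermat type as in \cite[Section 6]{CHMN}.

\begin{example}\label{ex:fermat}
Let $a\le u\le2a-3$. For $P=[p_0:p_1:p_2]$, the form
\begin{equation}\label{eq:fermat}
x(p_1z-p_2y)^a+y(p_2x-p_0z)^a+z(p_0y-p_1x)^a
\end{equation}
lies in $I_P^a$. Its restriction to $z=0$ is $p_2^a\,xy\,(x^{a-1}-(-y)^{a-1})$, and similarly on the other coordinate lines. So it cuts out on $xyz=0$ a set of $3a$ points that does not depend on $P$. Taken in turn, the three lines contribute $a+1$, $a$ and $a-1$ new points. Hence the set imposes independent conditions in degree $a$.

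Let $Z$ consist of $a+u+3$ of these points, including all those on $z=0$. A curve of degree $a$ containing $Z+(a-1)P$ would consist of the line $z=0$ and $a-1$ lines through $P$. These cannot cover the remaining $u+2$ points. So for $k=1$ we have $a_0=a$, and Lemma \ref{lem:split} gives $a_1=u+2$. By Theorem \ref{thm:sets}, $U_1(Z)=[a,u]$. By \eqref{eq:line}, the same interval occurs for every $k\ge1$.

Given $d\ge4$, take $u=d-1$ and $a=\lceil(d+2)/2\rceil$. Then $|Z|=\lceil3(d+2)/2\rceil$, so the bound on $|Z|$ in Theorem \ref{main3} is sharp for $k=1$.
\end{example}

The next example uses the vertices of a polygon circumscribed about a conic, a configuration that goes back to Darboux.

\begin{example}\label{ex:star}
Let $m=2c+3$ with $c\ge0$, and let $n\ge\binom{m+1}2$. In the chart $z=1$, put $L_i=y-\lambda_ix+\lambda_i^2$ for distinct $\lambda_1,\dots,\lambda_n\in K$. No three of these lines meet. Let $Z$ be the set of their $\binom n2$ intersection points. The ideal of this star configuration is generated by the $f/L_i$, where $f=L_1\cdots L_n$ \cite{GHM}.

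Let $d=n-1+c$. Each $F\in[I_Z]_d$ satisfies $F/f=\sum q_i/L_i$ with $\deg q_i\le c$. Near a general point take local coordinates $s,t$ with $x=s+t$ and $y=st$. Then $L_i=(s-\lambda_i)(t-\lambda_i)$, and
\[
(t-s)\frac Ff=\sum_iq_i(s+t,st)\left(\frac1{s-\lambda_i}-\frac1{t-\lambda_i}\right).
\]
Each $q_i(s+t,st)$ has degree at most $c$ in each variable, so $\partial_s^{c+1}\partial_t^{c+1}$ kills the right side. This is a nontrivial linear relation on the jet of $F$ of order $m-1$, so $e_Z(d,m)>0$. As $\dim[I_Z]_d\ge n\ge\binom{m+1}{2}$, there is an unexpected curve of type $(d,m)$. Here
\[
|Z|=\frac{(d-m+2)(d+2)}2+\frac{m^2-1}8 .
\]
\end{example}

Let $t_k$ be the least $m\ge0$ with $\dim[I_Z]_{m+k}>\binom{m+1}2$. The literal extension of \cite[Theorem 1.1]{CHMN} would say that $U_k(Z)\ne\varnothing$ forces $a_0<t_k$. A fat point scheme violating this for $k=3$ can be found in \cite{Ma}. We give finite sets that violate it for every $k\ge2$. We start from a Fermat configuration whose unexpected curves were studied in \cite{Sz,MT}.

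\begin{example}\label{ex:naive}
Let $Z_0$ consist of the $16$ points $x^4=y^4=z^4$ and the three coordinate vertices. The $16$ points form a complete intersection and impose independent conditions on sextics. The form $x^2(x^4-y^4)$ and its permutations separate the vertices. So $h_{Z_0}(6)=19$ and $\dim[I_{Z_0}]_6=9$.

Rescale the coordinates so that $P=[1:1:1]$. The $16$ points become $\alpha x^4=\beta y^4=\gamma z^4$ with $\alpha,\beta,\gamma$ general. For a form $A$ with $A(x,y,z)=A(z,y,x)$ and $A(1,0,0)=0$, put
\[
H_A=x^4A(x,y,z)-y^4A(y,x,z),
\]
\[
F_A=\alpha\beta H_A(x,y,z)+\beta\gamma H_A(y,z,x)+\gamma\alpha H_A(z,x,y).
\]
Then $F_A$ vanishes at the vertices, and its terms cancel in pairs at the $16$ points. Take
\begin{align*}
A&=5y(x+z)-10y^2-3xz,\\
B&=-5y(x^2+z^2)+15y^2(x+z)-20y^3+3xz(x+z)-12xyz .
\end{align*}
With $q=3x^2+4xy+3y^2$, expansion gives $H_A=(x-y)^3h$ and $H_B=(x-y)^3h'$, where
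\[
h=5xy(x+y)-zq,\qquad h'=-5xy(x^2+y^2)+3z(x-y)^2(x+y)+z^2q .
\]
The form $h$ vanishes at $P$, and $3h'+2(x+y+z)h$ is singular at $P$. Hence
\[
F_A\in[I_{Z_0+4P}]_6,\qquad 3F_B+2(x+y+z)F_A\in[I_{Z_0+5P}]_7 .
\]
The forms $xF_A,yF_A,zF_A,F_B$ are linearly independent. Indeed, this is an open condition on $(\alpha,\beta,\gamma)$, and it holds at $(1,1,0)$ because $h$ does not divide $h'$ modulo $z$. So $\dim[I_{Z_0+5P}]_7\ge3$.

Let $k=2$. The sextic $F_A$ is unexpected, so $a_0\le4\le2a_0-3$, and $a_0=4$. The septics give $a_1\le5$. Since $a_0+a_1+a_2=16$, we get $a_2\ge7$. By Theorem \ref{thm:sets}, $a_2-2\in U_2(Z_0)$, and so $a_2-2\le5$. Thus the splitting type is $(4,5,7)$.

Add a general point to $Z_0$. The resulting set $Z$ has splitting type $(5,5,7)$, and $\dim[I_Z]_7=16$. So $a_0=t_2=5$. Yet $[I_{Z+5P}]_7$ has dimension $2$ and expected dimension $1$. By \eqref{eq:line}, there are such sets for every $k\ge2$.
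\end{example}

We now show that the bound on $m$ in Theorem \ref{main2}(a) is sharp.

\begin{example}\label{ex:ci}
Let $k+1\le m<\binom{k+1}2$ and $d=m+k$. Let $Z$ be the intersection of general curves $F$ and $G$ of degrees $k+2$ and $m+1$. By the Cayley--Bacharach theorem, every point of $Z$ is dependent and $h_Z(d)=|Z|-1$. The set $Z$ lies on no curve of degree $k+1$. By \eqref{eq:count}, the expected dimension of $[I_{Z+mP}]_d$ is $\binom{k+1}2-m>0$, so $m\ge a_0$.

Nevertheless $e_Z(d,m)=0$. To see this, put $P$ at the origin. It suffices that the polynomials $AF+BG$, with $\deg A\le m-2$ and $\deg B\le k-1$, fill $S/(y_1,y_2)^m$. This is an open condition on $(F,G)$, so we may test it on $F=1$ and $G=g_0+\dots+g_{k-1}$, where $g_j$ is a monomial of degree $m-1-j$. The terms $AF$ give everything of degree at most $m-2$. The part of $BG$ of degree $m-1$ is $\sum B_jg_j$. Each $g_jS_j$ is spanned by $j+1$ consecutive monomials, in a position of our choice. As $1+\dots+k\ge m$, these can be made to cover the $m$ monomials of $S_{m-1}$.
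\end{example}

Finally, Theorem \ref{main1} needs both reducedness and characteristic zero.

\begin{example}
(i) Let $Z$ consist of $n$ points on a line $\Lambda$ and a double point $2Q$ off $\Lambda$. Let $k=1$ and $2\le m\le n-3$. Then $[I_Z]_{m+1}=\Lambda\cdot[I_Q^2]_m$, so the expected dimension of $[I_{Z+mP}]_{m+1}$ is $m-2$. This space is $\Lambda\ell^2S_{m-2}$, where $\ell$ is the line $PQ$, and it has dimension $m-1$. Here $a_0=2$ and $\eta=1$. So condition (ii) cannot be dropped from Theorem \ref{main4}, and for non-reduced schemes $u$ is not bounded in terms of $a_0$.

(ii) Let $K\supset\mathbb F_q$ with $q\ge4$, and let $Z=\PP^2(\mathbb F_q)$. For $a=q$, the form \eqref{eq:fermat} is the determinant with rows $(x,y,z)$, $(p_0^q,p_1^q,p_2^q)$ and $(x^q,y^q,z^q)$, so it vanishes on $Z$. The set $Z$ contains the complete intersection $\mathbb F_q^2$ of type $(q,q)$. Hence $\dim[I_Z]_{q+1}\le6$, and the curve is unexpected of type $(q+1,q)$. But $\mathbb F_q^2$ imposes dependent conditions in degree $q+1\le2q-3$. So $\eta\geq1$, and the criterion of Theorem \ref{main1} fails.
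\end{example}

\section{A connection with Lefschetz properties}\label{sec:slp}

For $k=1$, \cite[Theorem 7.5]{CHMN} identifies unexpected curves with a failure of multiplication by $L^2$ to have maximal rank. The same duality turns Theorem \ref{main3} into a statement about all powers of $L$.

\begin{corollary}
Let $L_1,\dots,L_n\in R$ be pairwise non-proportional linear forms, let $A=R/(L_1^d,\dots,L_n^d)$, and let $L$ be a general linear form. If $1\le j\le d$ and $2n<(j+1)(d+2)$, then $\times L^j\colon[A]_{d-j}\to[A]_d$ has maximal rank.
\end{corollary}

\begin{proof}
Let $Z$ and $P$ be dual to the $L_i$ and to $L$, and put $m=d-j+1$. The source has dimension $\binom{m+1}2$. By the duality of Emsalem and Iarrobino \cite{EI}, the target has dimension $\dim[I_Z]_d$ and the cokernel has dimension $\dim[I_{Z+mP}]_d$. So the map fails to have maximal rank exactly when $Z$ admits an unexpected curve of type $(d,m)$. Theorem \ref{main3} rules this out.
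\end{proof}

\end{document}
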